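\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cY}{\mathcal Y}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}\newcommand{\bb}{\mathbf b}
\newcommand{\tN}{\mathrm N}\newcommand{\BAD}{\mathrm{BAD}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
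\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Twisted non-recurrent sets of piecewise affine maps]{Twisted non-recurrent sets of real matrix transformations and piecewise affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T\bx=A\bx+\bb\bmod 1$ on $[0,1]^d$, where $A$ is an arbitrary real matrix. If $A$ has an eigenvalue of modulus greater than one, we prove that
\[
\tN(T,\cG)=\Big\{\bx\in[0,1]^d:\liminf_{n\to\infty}\|T^n\bx-g_n(\bx)\|>0\Big\}
\]
is hyperplane absolute winning for every equicontinuous sequence $\cG=\{g_n\}$. For every other matrix, the set is empty for almost every sequence of constant maps $g_n$. This settles the full dimension questions of Huang, Li, Wang and Yuan and of Li, Liao, Velani and Zorin. For a general expanding piecewise affine map, we show that $\tN(T,\cG)$ always has Hausdorff dimension $d$, that it is hyperplane absolute winning when $d\le2$, and that it can fail to be winning for every $d\ge3$.
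\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
A recurring theme of Diophantine approximation on fractals is that badly approximable points form a null set which still meets many fractals in full dimension. Badly approximable numbers are those whose orbit under the Gauss map stays away from $0$, so the theme has a natural dynamical version.

Throughout, $\|\cdot\|$ is the maximum norm or its operator norm, balls are closed, and $|E|$ is the diameter of $E$. Given $T:[0,1]^d\to[0,1]^d$ and a sequence $\cG=\{g_n:[0,1]^d\to\R^d\}$, the \emph{twisted non-recurrent set} is
\[
\tN(T,\cG):=\Big\{\bx\in[0,1]^d:\liminf_{n\to\infty}\|T^n\bx-g_n(\bx)\|>0\Big\}.
\]
For $g_n=\mathrm{id}$ this is the set of non-recurrent points. When $g_n\equiv\by_n$ we write $\BAD(T,\cY)$ with $\cY=\{\by_n\}$, and $\BAD(T,\by)$ if all $\by_n$ equal $\by$.

Our main concern is the \emph{real matrix transformation}
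\begin{equation}\label{eq:T}
T\bx=A\bx+\bb\ \bmod 1,\qquad A\in\R^{d\times d},\ \bb\in\R^d.
\end{equation}
Integer matrices were treated by Broderick, Fishman and Kleinbock \cite{BFK}. For other matrices $T$ is discontinuous on the torus, and its iterates are no longer obtained by reducing a single affine map modulo one. Li, Liao, Velani and Zorin \cite[Section 5.4]{LLVZ} asked whether the points avoiding a fixed target have full dimension when all eigenvalues of $A$ have modulus greater than one. Huang, Li, Wang and Yuan \cite[Questions 1.2 and 1.3]{HLWY} posed a broader problem.

\begin{question}\label{q}
Let $T\bx=A\bx\bmod1$, where $A$ has an eigenvalue of modulus greater than one. Is $\dimH\tN(T,\cG)=d$? What is the dimension of $\tN(T,\cG)\cap K$ for a fractal $K$?
\end{question}

Some regularity of $\cG$ is needed, as $g_n=T^n$ shows. For uniformly Lipschitz $\cG$, \cite[Theorem 1.3]{HLWY} proves that $\tN(T,\cG)$ is hyperplane absolute winning when $T$ is a product, one factor of which is a suitable expanding interval map. In Question \ref{q} this covers diagonal matrices, and more generally block diagonal matrices with an expanding $1\times1$ block. The general case is left open there.

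Lambert, Simmons and Zheng \cite{LSZ} allowed equicontinuous $\cG$ for $\beta$-transformations and the Gauss map. The later papers \cite{Du,Ji} concern intermittent interval maps, and \cite{HHL} is a recent survey. We know of no earlier answer to Question \ref{q} for general real matrices.

\subsection{Games and intersections with fractals}
In Schmidt's $(\alpha,\beta)$-game \cite{Sch}, Bob and Alice alternately choose balls $B_0\supseteq A_0\supseteq B_1\supseteq\cdots$ with $|A_i|=\alpha|B_i|$ and $|B_{i+1}|=\beta|A_i|$. A set is \emph{$\alpha$-winning} if, for every $\beta\in(0,1)$, Alice can force the common point of the balls to lie in it. It is \emph{winning} if this holds for some $\alpha\in(0,1)$.

The hyperplane absolute game \cite{BFKRW} has a parameter $\gamma\in(0,1/3)$. Alice answers Bob's ball $B_i$ by deleting the open neighbourhood of radius at most $\gamma|B_i|/2$ of an affine hyperplane. Bob then chooses a ball $B_{i+1}$ in the rest of $B_i$, with $|B_{i+1}|\ge\gamma|B_i|$. A set $S$ is \emph{hyperplane absolute winning} (HAW) if, for all small $\gamma$, Alice can force $S\cap\bigcap_iB_i\neq\emptyset$. To play either game \emph{on} a closed set means that the balls are centred in it.

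HAW sets are winning, have full Hausdorff dimension, and are stable under countable intersections \cite{BFKRW}. We also use the following result. A self-conformal set is \emph{irreducible} if it lies in no real-analytic submanifold of codimension one.

\begin{proposition}[{\cite[Theorem 1.1]{HLWY}}]\label{p:conf}
Let $S$ be HAW on $L$, where $L=\R^k$ or $L=[0,1]^k$. Then $\dimH S\cap K=\dimH K$ for every irreducible self-conformal set $K\subseteq L$.
\end{proposition}

\subsection{Real matrix transformations}
Let $r(A)$ be the spectral radius of $A$. ``Almost every $\cY$'' refers to the product of Lebesgue measures on $([0,1]^d)^{\mathbb N}$.

\begin{theorem}\label{t:main}
Let $T$ be as in \eqref{eq:T}.
\begin{itemize}
\item[(i)] If $r(A)>1$, then $\tN(T,\cG)$ is HAW on $[0,1]^d$ for every equicontinuous $\cG$.
\item[(ii)] If $r(A)\le1$, then $\BAD(T,\cY)=\emptyset$ for almost every $\cY$.
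\end{itemize}
\end{theorem}

The matrix may be singular or non-diagonalizable, and may have complex, neutral or contracting eigenvalues. For Question \ref{q} we obtain the following answer, in which no separation condition is imposed on $K$.

\begin{corollary}\label{c:fractal}
Let $T$ be as in \eqref{eq:T} and let $\cG$ be equicontinuous.
\begin{itemize}
\item[(i)] If $r(A)>1$, then $\dimH\tN(T,\cG)=d$, and $\dimH\tN(T,\cG)\cap K=\dimH K$ for every irreducible self-conformal set $K\subseteq[0,1]^d$.
\item[(ii)] Let $K\subseteq[0,1]^d$ be any self-similar set with more than one point. Put $V=\operatorname{span}(K-K)$ and $r=\lim_n\|A^n|_V\|^{1/n}$. If $r>1$, then $\dimH\tN(T,\cG)\cap K=\dimH K$. If $r\le1$, then $\BAD(T,\cY)\cap K=\emptyset$ for almost every $\cY$.
\end{itemize}
\end{corollary}

\begin{remark}
Suppose that the $g_n$ take values in $[0,1]^d$. Intersecting the sets for the sequences $\{g_n+\mathbf e\}$, $\mathbf e\in\{-1,0,1\}^d$, gives Theorem \ref{t:main}(i) for the distance on the torus. This answers the question of \cite{LLVZ} affirmatively.
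\end{remark}

\subsection{Generalizations: piecewise affine maps}
Call $T:[0,1]^d\to[0,1]^d$ \emph{piecewise affine} if the cube has a finite partition into \emph{pieces} $P$, each defined by finitely many strict or non-strict affine inequalities, such that $T$ agrees on $P$ with an affine map $T_P$ of $\R^d$. Let $\cC_n$ be the partition into non-empty \emph{cylinders}
\[
C=P_0\cap T^{-1}P_1\cap\dots\cap T^{-(n-1)}P_{n-1},\qquad \cC_0=\{[0,1]^d\}.
\]
Each cylinder is convex and is again defined by finitely many affine inequalities. On $C$, the map $T^n$ agrees with $T_C:=T_{P_{n-1}}\circ\dots\circ T_{P_0}$, whose linear part we denote by $A_C$.

A convex set is \emph{solid} if it has non-empty interior. We call $T$ \emph{expanding} if there are $c\in(0,1]$ and $\lambda>1$ with
\begin{equation}\label{eq:exp}
\|A_C\bw\|\ge c\lambda^n\|\bw\|\qquad\text{for all $n$, all solid }C\in\cC_n\text{ and all }\bw\in\R^d.
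\end{equation}
Buzzi's \emph{multiplicity entropy} \cite{Bu} is
\[
H_{\rm mult}(T):=\limsup_{n\to\infty}\frac1n\log\max_{\bp}\#\{C\in\cC_n\text{ solid}:\bp\in\overline C\}.
\]
It vanishes, for example, when all the $T_P$ are similarities \cite{KR}.

\begin{theorem}\label{t:pa}
Let $T$ be an expanding piecewise affine map of $[0,1]^d$ and let $\cG$ be equicontinuous.
\begin{itemize}
\item[(i)] If $H_{\rm mult}(T)=0$ or $d\le2$, then $\tN(T,\cG)$ is HAW on $[0,1]^d$.
\item[(ii)] In all cases, $\dimH\tN(T,\cG)=d$.
\end{itemize}
\end{theorem}

The hypothesis in (i) cannot be removed, even for a fixed target and Schmidt's original game.

\begin{theorem}\label{t:counter}
For every $d\ge3$ there are an expanding piecewise affine map $T$ of $[0,1]^d$ and a point $\by$ such that $\BAD(T,\by)$ is not $\alpha$-winning on $[0,1]^d$ for any $\alpha\in(0,1)$.
\end{theorem}

\subsection{Organization}
Section \ref{s:basic} collects basic facts. Section \ref{s:crit} gives a winning criterion, in which Alice isolates one cylinder by avoiding hyperplanes that separate the competing cylinders. Sections \ref{s:main}, \ref{s:pa} and \ref{s:counter} prove the three theorems in turn.

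\section{Piecewise affine maps and basic facts}\label{s:basic}

\begin{lemma}\label{l:row}
Let $F:\R^k\to\R^d$ be affine with linear part $M\ne0$, and let $\by\in\R^d$. There is a hyperplane $\cL$ with $\|F(\bx)-\by\|\ge\|M\|\dist(\bx,\cL)$ for all $\bx$.
\end{lemma}
\begin{proof}
Some row of $M$, say the $i$-th, has $\ell^1$ norm $\|M\|$. Take $\cL=\{F_i=y_i\}$.
\end{proof}

\begin{lemma}\label{l:leb}
Consider a finite family of subsets of $[0,1]^d$ such that no point lies in the closures of more than $m$ of them. Then there is $\rho>0$ such that every set of diameter at most $\rho$ meets at most $m$ of them.
\end{lemma}
\begin{proof}
Every point has an open neighbourhood meeting at most $m$ of the sets. Take a Lebesgue number of this cover of the cube.
\end{proof}

The vanishing of the multiplicity entropy for affine maps modulo one goes back to \cite{Bu}. We need a version that also counts non-solid cylinders and allows singular $A$.

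\begin{lemma}\label{l:mult}
For $T$ as in \eqref{eq:T}, we have $m_n:=\max_{\bp}\#\{C\in\cC_n:\bp\in\overline C\}=O(n^d)$.
\end{lemma}
\begin{proof}
The pieces are the level sets of $\lfloor A\bx+\bb\rfloor$. So the piece containing a point is determined by the signs, in $\{-,0,+\}$, of a fixed finite family of affine functions $f$. Write $f_0$ for the linear part of $f$.

For each $C\in\cC_n$ with $\bp\in\overline C$, choose $\bw_C$ with $\bp+\bw_C$ in the relative interior of $C$. Then $\bp+t\bw_C\in C$ for $0<t\le1$. We claim that the signs of the numbers $f_0(A^j\bw_C)$, $0\le j<n$, determine $C$.

Suppose that the first $j$ pieces of $C$ have been determined. Then $T^j(\bp+t\bw_C)=\bp_j+tA^j\bw_C$, where $\bp_j$ depends only on $\bp$ and those pieces. For small $t>0$, the sign of $f$ at this point is that of $f(\bp_j)$ if this is non-zero, and that of $f_0(A^j\bw_C)$ otherwise. This determines the next piece and proves the claim. Finally, $O(n)$ linear forms on $\R^d$ have only $O(n^d)$ sign patterns.
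\end{proof}

\section{A winning criterion}\label{s:crit}

The first lemma is a familiar device. Compare \cite[Lemma 3.2]{BBFKW}, the hyperplane percentage game of \cite{BFS}, and \cite[Lemma 5.1]{HLWY} for parallel hyperplanes.

\begin{lemma}\label{l:many}
In the $\gamma$-hyperplane absolute game in $\R^k$, there is $\kappa=\kappa(\gamma,k)>0$ with the following property. Given Bob's ball $B$ and at most $m$ hyperplanes, $m\geq1$, Alice can force a later ball whose diameter, and whose distance from each of the hyperplanes, are at least $(2m)^{-\kappa}|B|$.
\end{lemma}
\begin{proof}
Rescale so that $B=[-1,1]^k$. Write each hyperplane $\cL$ as $\{f=0\}$ with $f$ affine and $|f|=\dist(\cdot,\cL)$. Those with $|f(0)|>2$ form one class, and they are already at distance more than $1$ from $B$. By compactness the others fall into boundedly many classes, within each of which the functions differ by at most $\gamma/2$ on $B$. Let $p=p(\gamma,k)$ be the total number of classes.

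Alice deletes the $\gamma$-neighbourhood of a hyperplane in a most populous class. Bob's next ball is then at distance at least $\gamma|B|/4$ from every member of that class. She repeats this with the remaining hyperplanes. After $s=\lfloor p\log m\rfloor+1$ rounds none remains, since $m(1-1/p)^s<1$. The diameter and all the distances are at least $\gamma^s|B|/4$.
\end{proof}

Let $Y\subseteq\R^k$ be a solid compact convex polytope. Let $\cQ_0=\{Y\},\cQ_1,\dots$ be successively finer finite partitions of $Y$ into convex sets, and let $F_n:Y\to\R^d$, $n\geq0$, be maps. Suppose that each solid $Q\in\cQ_n$ is assigned a number $D_n(Q)>0$, and consider the following conditions.
\begin{itemize}
\item[(H1)] There are $c\in(0,1]$ and $\lambda>1$ such that $D_{n+j}(Q')\ge c\lambda^jD_n(Q)$ whenever $Q'\in\cQ_{n+j}$ is solid and contained in $Q\in\cQ_n$.
\item[(H2)] For solid $Q\in\cQ_n$ and $\by\in\R^d$, there is a hyperplane $\cL$ with $\|F_n(\bx)-\by\|\ge D_n(Q)\dist(\bx,\cL)$ on $Q$.
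\item[(H3)] There are $\rho_N>0$ and integers $M_N\geq1$ with $\log M_N=o(N)$ such that, for all $n$, every ball $B\subseteq Q\in\cQ_n$ with $D_n(Q)|B|\le\rho_N$ meets at most $M_N$ solid members of $\cQ_{n+N}$.
\end{itemize}

\begin{proposition}\label{p:crit}
Assume {\rm(H1)--(H3)} and let $g_n:Y\to\R^d$ be equicontinuous. Put $S=\{\bx\in Y:\liminf_n\|F_n(\bx)-g_n(\bx)\|>0\}$. Then $S$ is HAW on $Y$, and $S\cup(\R^k\setminus Y)$ is HAW on $\R^k$.
\end{proposition}
\begin{proof}
Fix $\gamma$. Choose $N$ so large that, with $M=M_N$,
\begin{equation}\label{eq:N}
c\gamma\tau\lambda^N>1,\qquad\text{where }\tau:=(2M^2+4k)^{-\kappa}(2N+2)^{-\kappa}.
\end{equation}
Alice first avoids the hyperplanes spanned by the facets of $Y$. If the resulting ball $B$ misses $Y$, which is possible only in the game on $\R^k$, she has won. So assume $B\subseteq Y$. Fix $0<\rho<\min\{\rho_N,D_0(Y)|B|\}$ and put $\delta=c\gamma\tau\rho$.

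We say that Alice \emph{waits} when she deletes a neighbourhood of a coordinate hyperplane through the centre of the ball. This multiplies the diameter by a factor in $[\gamma,1/2]$. Her strategy has stages indexed by $n=0,N,2N,\dots$. Stage $n$ starts with a ball $B$ satisfying
\begin{equation}\label{eq:inv}
B\subseteq Q\in\cQ_n,\qquad\gamma\rho<D_n(Q)|B|\le\rho .
\end{equation}
She reaches stage $0$ by waiting. Each stage has three steps.

\emph{Step 1: isolating a cylinder.} By (H3), $B$ meets at most $M$ solid members of $\cQ_{n+N}$. They are disjoint and convex, so each pair is weakly separated by a hyperplane. Alice applies Lemma \ref{l:many} to these hyperplanes and to the $2k$ hyperplanes bounding $B$. She obtains a ball $B'$ with $|B'|\ge(2M^2+4k)^{-\kappa}|B|$.

A small convex open neighbourhood of $B'$ lies in $B$ and misses all the separating hyperplanes, so it meets only one solid member $Q'$. The non-solid members are nowhere dense. Hence this neighbourhood lies in $\overline{Q'}$ and, by convexity, in $Q'$. Thus $B'\subseteq Q'\in\cQ_{n+N}$.

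\emph{Step 2: avoiding the targets.} Let $\bz$ be the centre of $B$ and put $\by_j=g_j(\bz)$ for $n<j\le n+N$. In this stage let $\by_n$ be an arbitrary point; this spare target will be used in Section \ref{s:pa}. For $n\le j\le n+N$, apply (H2) to $\by_j$ and the member of $\cQ_j$ containing $B'$. Lemma \ref{l:many} gives a ball $B''$ whose diameter, and whose distance from these $N+1$ hyperplanes, are at least $\tau|B|$. By (H1) and \eqref{eq:inv},
\begin{equation}\label{eq:avoid}
\|F_j(\bx)-\by_j\|\ge cD_n(Q)\tau|B|\ge\delta\qquad(\bx\in B'',\ n\le j\le n+N).
\end{equation}

\emph{Step 3: restoring the scale.} By (H1) and \eqref{eq:N}, $D_{n+N}(Q')|B''|\ge c\lambda^N\tau\gamma\rho>\rho$. Alice waits until the product of $D_{n+N}(Q')$ and the diameter is first at most $\rho$. Then \eqref{eq:inv} holds for $n+N$.

By (H1) and \eqref{eq:inv}, the balls shrink to a point $\bx$. By \eqref{eq:avoid} there are points $\bz_j\to\bx$ with $\|F_j(\bx)-g_j(\bz_j)\|\ge\delta$ for all $j\geq1$. Equicontinuity gives $\liminf_j\|F_j(\bx)-g_j(\bx)\|\ge\delta$.
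\end{proof}

\begin{remark}
The criterion also gives the finite-branch cases of \cite[Theorems 1.2--1.4]{HLWY}, for equicontinuous targets. Take for $\cQ_n$ the slabs over the cylinders of the interval factor and over their endpoints, and for $D_n$ the infimum of the modulus of the derivative of its $n$-th iterate. Bounded distortion gives (H3) with $M_N=3$. We do not treat their infinite-branch case.
\end{remark}

\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:fractal}}\label{s:main}

We work on an arbitrary affine subspace. Let $\phi:\R^k\to\R^d$ be an injective affine map with linear part $\Phi$, such that $Y=\phi^{-1}([0,1]^d)$ is solid. Decompose the columns of $\Phi$ along the generalized eigenspaces of $A$. The Jordan form shows that either $A^n\Phi=0$ eventually, in which case we put $r=0$, or
\begin{equation}\label{eq:jordan}
\|A^n\Phi\|\asymp(n+1)^pr^n\qquad(n\ge0)
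\end{equation}
for some $r>0$ and some integer $p\ge0$. Theorem \ref{t:main} is the case $\phi=\mathrm{id}$, where $r=r(A)$.

Let $\rho_N$ be given by Lemma \ref{l:leb} for the family $\cC_N$. Distinct members of $\cC_{n+N}$ inside one member of $\cC_n$ are mapped by $T^n$ into distinct members of $\cC_N$. Hence
\begin{equation}\label{eq:count}
E\subseteq C\in\cC_n,\quad|T^nE|\le\rho_N\quad\Longrightarrow\quad E\text{ meets at most $m_N$ members of }\cC_{n+N}.
\end{equation}

\noindent$\bullet$ \emph{The case $r>1$.} Take $\cQ_n=\phi^{-1}\cC_n$, $F_n=T^n\circ\phi$ and $D_n\equiv\|A^n\Phi\|$. Then (H1) follows from \eqref{eq:jordan}, (H2) from Lemma \ref{l:row}, and (H3) from \eqref{eq:count} and Lemma \ref{l:mult}. So the conclusions of Proposition \ref{p:crit} hold for $S=\phi^{-1}\tN(T,\cG)$.

\medskip
\noindent$\bullet$ \emph{The case $r\le1$.} Fix $\delta\in(0,1)$ and $j_0\geq1$. By Lemma \ref{l:mult}, we can choose $N$ with $m_N^{1/N}(1-\delta^d)<1$. Let $n$ be a large multiple of $N$. We can cover $Y$ by $e^{o(n)}$ subsets $E$ with
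\[
\|A^j\Phi\|\,|E|\le\min\{\delta,\rho_N\}\qquad(0\le j\le n).
\]
By \eqref{eq:count} and induction, each $\phi(E)$ meets at most $m_N^{n/N}$ members of $\cC_n$. Choose one point in each such intersection, and call the resulting set $Z_n$. For every $\bx\in\phi(Y)$ there is $\bz\in Z_n$ with $\|T^j\bx-T^j\bz\|\le\delta$ for all $j\le n$.

Suppose that some $\bx\in\phi(Y)$ satisfies $\|T^j\bx-\by_j\|>2\delta$ for all $j>j_0$. Then some $\bz\in Z_n$ satisfies $\|T^j\bz-\by_j\|>\delta$ for $j_0<j\le n$. For random $\cY$, the latter event has probability at most
\[
e^{o(n)}m_N^{n/N}(1-\delta^d)^{n-j_0}\longrightarrow0 .
\]
Taking the union over $j_0$ and rational $\delta$, we get $\BAD(T,\cY)\cap\phi(Y)=\emptyset$ almost surely. This proves Theorem \ref{t:main}.\qed

\begin{proof}[Proof of Corollary \ref{c:fractal}]
Part (i) follows from Theorem \ref{t:main} and Proposition \ref{p:conf}. For (ii), let $\phi$ be a Euclidean isometry onto the affine hull of $K$. Then $K'=\phi^{-1}K$ is self-similar and lies in no hyperplane, so $Y$ is solid. By the two cases above and Proposition \ref{p:conf}, it remains to check that $K'$ is irreducible.

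If $K'$ lay in a $C^1$ hypersurface, its similar copies of size $t$ at a fixed point would lie within $o(t)$ of a hyperplane. After rescaling, $K'$ would lie in arbitrarily thin slabs, and hence in a hyperplane. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:pa}}\label{s:pa}

\subsection{The winning property}
Take $Y=[0,1]^d$, $\cQ_n=\cC_n$, $F_n=T^n$ and $D_n(C)=\|A_C\|$. On a solid member of $\cC_{n+j}$, the map $T^n$ is an invertible affine map into a solid member of $\cC_j$. So \eqref{eq:exp} gives (H1), and Lemma \ref{l:row} gives (H2). If $H_{\rm mult}(T)=0$, then (H3) follows as in \eqref{eq:count}, by applying Lemma \ref{l:leb} to the solid cylinders. This includes the case $d=1$.

Now let $d=2$. Condition (H3) was used only for the count in Step 1. We use the spare target to keep that count at most $M=3$. Choose $N$ and $\tau$ as in \eqref{eq:N} with $M=3$.

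Let $\mathcal A$ be a finite family of lines such that every member of $\cC_N$ is a union of faces of their arrangement. Let $V$ be the set of their crossing points. There is $R$ such that, if a set $E$ meets two non-parallel lines of $\mathcal A$, then every point of $E$ is within $R|E|$ of $V$. Choose a positive multiple $m$ of $N$ with $c^2\gamma\tau\lambda^m>R$, and define the finite set
\[
V'=\bigcup_{C\in\cC_m\text{ solid}}T_C^{-1}(V).
\]

Before stage $0$, Alice forces the ball into one member of $\cC_m$, as in Step 1. She then chooses $\rho$ smaller than the diameter of the ball, than the distance between any two parallel lines of $\mathcal A$, and than one third of the distance between any two points of $V'$.

At stage $n$ we have $|T^nB|\le\rho$, so at most one point of $V'$ is within $\rho$ of $T^nB$. If there is one, she takes it as the spare target. By \eqref{eq:avoid} and since $\delta\le\rho$, all points $\bx$ of the balls of later stages satisfy
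\begin{equation}\label{eq:vertex}
\dist(T^n\bx,V')\ge\delta=c\gamma\tau\rho .
\end{equation}

We now check the count at stage $n$. If $n<m$, then $B$ lies in one member of $\cC_{n+N}$. If $n\ge m$, then $T^{n-m}B$ lies in a solid member of $\cC_m$. By \eqref{eq:exp}, and by \eqref{eq:vertex} for stage $n-m$,
\[
\dist(T^nB,V)\ge c\lambda^m\delta>R\rho .
\]
So the convex set $T^nB$ meets at most one line of $\mathcal A$, and hence at most three faces. Thus $B$ meets at most three members of $\cC_{n+N}$. The rest of the proof of Proposition \ref{p:crit} is unchanged, and (i) follows.

\subsection{Full dimension}
We use Tsujii's theorem \cite{Ts}: a piecewise affine map of a bounded polyhedron, with finitely many polyhedral pieces whose linear parts uniformly expand Euclidean length, has an absolutely continuous invariant probability measure. The entropy argument below is modelled on Ledrappier's for interval maps \cite{Le}.

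\begin{lemma}\label{l:horse}
There are a ball $U\subseteq[0,1]^d$, a constant $c_1\in(0,1)$ and infinitely many $n$ such that the family $\mathcal F_n$ of solid $C\in\cC_n$ with $C\subseteq U\subseteq T_C(C)$ satisfies $\sum_{C\in\mathcal F_n}|\det A_C|^{-1}\ge c_1$.
\end{lemma}
\begin{proof}
Passing to an iterate, assume that the linear parts on solid pieces expand Euclidean length by a factor of at least $2$. Let $\mu$ be an invariant probability measure with density $f$. We shall twice use the standard fact that a measurable coboundary which is bounded above is integrable with mean zero.

The pieces form a one-sided generator. Rokhlin's formula gives the entropy as $h=\int\log(|\det DT|\,f\circ T/f)\,d\mu$. By invariance $f\le|\det DT|\,f\circ T$, and so
\begin{equation}\label{eq:rokhlin}
h=\int\log|\det DT|\,d\mu .
\end{equation}

Let $(\bx_j)_{j\in\Z}$ be the stationary process given by the natural extension. Almost surely each $\bx_j$ lies in the interior $P_j$ of a piece. Put
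\[
W_j=\bigcap_{i<j}T_{P_{j-1}}\circ\dots\circ T_{P_i}(P_i).
\]
This bounded convex set contains $\bx_j$, depends only on $(P_i)_{i<j}$, and satisfies $W_{j+1}=T_{P_j}(W_j\cap P_j)$. Since $P_j$ is open and meets $W_j$, the random dimension $k$ of $W_j$ does not depend on $j$.

For the interior $P$ of a piece, put $\pi(P)=\cH^k(W_0\cap P)/\cH^k(W_0)$, where $\cH^k$ is Euclidean Hausdorff measure. These numbers have sum at most one, and $\pi(P_0)>0$. We have
\[
\log\cH^k(W_1)-\log\cH^k(W_0)=\log\pi(P_0)+\log J,
\]
where $J$ is the Jacobian of $T_{P_0}$ along $W_0$, so that $1\le J\le2^{k-d}|\det DT(\bx_0)|$. The left side is a coboundary bounded above. Since $h=H(P_0\mid(P_i)_{i<0})$, Gibbs' inequality yields
\[
h\le\mathbb E[-\log\pi(P_0)]=\mathbb E\log J\le\int\log|\det DT|\,d\mu-\mathbb E[d-k]\log2 .
\]

By \eqref{eq:rokhlin}, equality holds throughout. So $k=d$ almost surely, and $\pi$ is the conditional law of $P_0$ given $(P_i)_{i<0}$. Affine maps preserve ratios of volumes. By stationarity and multiplication, the conditional probability of any cylinder $C$ is therefore $\vol(W_0\cap C)/\vol(W_0)$. The diameters of solid cylinders tend to zero, so $\bx_0$ is conditionally uniform on $W_0$. In particular, it is almost surely an interior point of $W_0$.

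Considering balls with rational data, we find a ball $U$ such that the event $\{\bx_0\in\frac12U,\ U\subseteq W_0\}$ has probability $p>0$. Here $\frac12U$ is the concentric ball of half the size. By Khintchine's recurrence theorem, for infinitely many $n$ this event occurs at both times $0$ and $n$ with probability at least $p^2/2$. When it does and $n$ is large, the cylinder $C\in\cC_n$ of $\bx_0$ satisfies $C\subseteq U\subseteq W_n\subseteq T_C(C)$. Thus $\mu(\bigcup\mathcal F_n)\ge p^2/2$. By absolute continuity, $\vol(\bigcup\mathcal F_n)\ge c_1$ for some constant $c_1\in(0,1)$. Finally, $\vol(C)\le|\det A_C|^{-1}$.
\end{proof}

Fix $n$ as in the lemma, so large that $\Lambda:=c\lambda^n>1$ and $n\Lambda^{-d}\le c_1/2$. For a word $I=C_1\cdots C_i$ over $\mathcal F_n$, put $U_I=T_{C_1}^{-1}\circ\dots\circ T_{C_i}^{-1}(U)$ and choose $\bz_I\in U_I$. For fixed $i$, these sets are compact and disjoint, and have diameter at most $\Lambda^{-i}$. Each lies in one member of $\cC_{in}$, and $T^{in}U_{IC}=U_C$.

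For $(i-1)n<j\le in$, the image under $T^{in}$ of the set
\[
\{\bx\in U_I:\|T^j\bx-g_j(\bz_I)\|\le\delta\}
\]
has diameter $O_n(\delta)$. If $\delta=\delta(n)$ is small, the set therefore meets at most one child $U_{IC}$. For every non-empty word $I$, discard these at most $n$ children. The remaining children occupy a proportion at least $c_1-n\Lambda^{-d}\ge c_1/2$ of the volume of $U_I$. By equicontinuity, the resulting Cantor set lies in $\tN(T,\cG)$.

Distribute mass among the remaining children in proportion to volume. The resulting measure $\nu$ satisfies $\nu(U_I)\le(2/c_1)^i\vol(U_I)/\vol(U)$. If $\Lambda^{-i}<|E|\le\Lambda^{1-i}$, the sets $U_I$ of generation $i$ that meet $E$ lie in a cube of side $3|E|$. So $\nu(E)\le(2/c_1)^i(3|E|)^d/\vol(U)$. The mass distribution principle gives
\[
\dimH\tN(T,\cG)\ge d-\frac{\log(2/c_1)}{\log(c\lambda^n)} .
\]
Letting $n\to\infty$ proves (ii).\qed

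\section{Proof of Theorem \ref{t:counter}}\label{s:counter}

The map contains a fan of sectors in which the angle is expanded much faster than the radius. This is the known source of positive multiplicity entropy \cite{Bu,KR}. Bob uses the digits of one coordinate to steer the orbit towards the axis of the fan. He then uses the digits of the angle to steer the remaining coordinates towards the target.

\subsection{The map}
A \emph{register map} of $[0,1)^k$ is a map
\[
R_{\sigma,e}(w)=3\cdot2^\sigma w+e/2\ \bmod1,\qquad\sigma\in\{-1,0,1\},\ e\in\{0,1\}^k .
\]
Put $q=10^{2d}$ and $\lambda=1.01$. Choose three disjoint half-open cubes $\mathsf S,\mathsf W,\mathsf F\subseteq[0,1]^d$ of side $1/2$, for steering, waiting and the fan. Identify each with $[0,1)^d$ by a homothety, and use coordinates $(x,u,v,\bz)$ with $\bz\in[0,1)^{d-3}$. Write $\bw=(u,v,\bz)$.

To each digit $j\in\{0,\dots,q-1\}$ assign a register map $R_j$ of $[0,1)^{d-1}$, a cube $\mathsf X_j\in\{\mathsf S,\mathsf W,\mathsf F\}$ and a register map $R_j'$ of $[0,1)^{d-2}$. Since $q\ge9\cdot2^{d-1}$, we can arrange that all possible pairs $(R_j,\mathsf X_j)$ and all possible maps $R_j'$ occur. Define $T$ as follows.
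\begin{itemize}
\item[(S)] On $\mathsf S$, let $j=\lfloor qx\rfloor$. Send $x\mapsto qx-j$ and $\bw\mapsto R_j(\bw)$, and go to $\mathsf X_j$.
\item[(W)] On $\mathsf W$, send $x\mapsto qx\bmod1$ and $\bw\mapsto3\bw\bmod1$. Stay in $\mathsf W$ if the old value of $v$ is less than $1/3$, and go to $\mathsf S$ otherwise.
\item[(F)] On the part $\{u<v<1/3\}$ of $\mathsf F$, let $j=\lfloor qu/v\rfloor$. Send $(u,v)\mapsto\lambda(qu-jv,v)$ and $(x,\bz)\mapsto R_j'(x,\bz)$, and stay in $\mathsf F$.
\item[(E)] On the rest of $\mathsf F$, send $(x,u,v,\bz)\mapsto3(u,x,v,\bz)\bmod1$ and go to $\mathsf W$.
\end{itemize}
Outside the three cubes, put $T\bp=2\bp\bmod1$.

This map is piecewise affine, and each linear part expands the maximum norm by a factor of at least $\lambda$. For (F) this holds because $|qu-jv|\le1$ and $|v|\le1$ imply $|u|\le1$. Under (F), the ratio $u/v$ is multiplied by $q$ modulo one. The target $\by$ is the point of $\mathsf F$ with $u=v=0$ and all other coordinates equal to $1/2$.

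Fix $\alpha\in(0,1)$. Choose an integer $a\ge10$ with $\alpha\ge q^{4-a}$, and put
\[
h=2a,\qquad L=13a,\qquad\omega=3^L2^{-h},\qquad\beta=q^{-L}/\alpha\in(0,1).
\]
We show that Bob wins the $(\alpha,\beta)$-game. In each round his ball shrinks by the factor $q^{-L}$.

\subsection{Two steering lemmas}
An \emph{$m$-cell} is a set $12^{-m}(\mathbf n+[0,1)^k)$ with $\mathbf n\in\Z^k$.

\begin{lemma}\label{l:reg}
\begin{itemize}
\item[(i)] On each $m$-cell, a composition of $m$ register maps has the form $w\mapsto3^m2^sw+b$. Here $s$ is the sum of their parameters $\sigma$, and $b\in2^{-m}\Z^k$.
\item[(ii)] Let $\tilde w\in\R^k$, and let $w,w'\in[0,1)^k$ satisfy $w\in\tilde w+2^{-h}\Z^k$ and $w'\in\omega\tilde w+2^{-h}\Z^k$. Every word of $a$ register maps can be continued to a word of $L$ register maps which has slope $\omega$ and sends $w$ to $w'$.
\item[(iii)] For $w,w^*\in\R^k$ and $\ell\geq1$, there is $\tilde w\in w+\Z^k$ with $\dist(\omega^\ell\tilde w-w^*,\Z^k)\le2^{-h\ell}$.
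\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows by induction. The $m$-th reduction modulo one changes branch only where a coordinate of some $3^m2^sw+b$, with $|s|\le m$ and $b\in2^{-m}\Z^k$, is an integer. That coordinate of $w$ then lies in $12^{-m}\Z$. Part (iii) holds because $\omega^\ell\Z+\Z=2^{-h\ell}\Z$.

For (ii), note that $w'-\omega w\in2^{-2h}\Z^k$. The given word sends $w$ to $w_1=3^a2^{s_0}w+b_0$, with $|s_0|\le a$ and $b_0\in2^{-a}\Z^k$. Since $L-a=6h$ and $h=2a$,
\[
w'=3^{6h}2^sw_1+b_1,\qquad s=-h-s_0\in[-2h,0],\quad b_1\in2^{-2h}\Z^k .
\]
If a point is congruent to $\hat w$ modulo $\Z^k$, then for each $\sigma$ some $R_{\sigma,e}$ sends it to a point congruent to $3\cdot2^\sigma\hat w$. So $4h$ further maps lead to a point congruent to $3^{4h}2^{s+2h}w_1+\mathbf n$, for any $\mathbf n\in\Z^k$. Then $2h$ maps with $\sigma=-1$ lead to a point congruent to $3^{6h}2^sw_1+3^{2h}2^{-2h}\mathbf n$. Choose $\mathbf n$ so that the last term is congruent to $b_1$.
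\end{proof}

Say that a continuous function $\xi:B\to[0,1)$ has \emph{level $j$} on the ball $B$ if
\[
q^{-j-3}\le\frac{|B|}{|B'|}\,|\xi(B')|\le q^{-j-1}\qquad\text{for all balls }B'\subseteq B .
\]
It then has level $j+L$ on Bob's next ball. Digits are taken in base $q$.

\begin{lemma}\label{l:digit}
Let $\xi$ have level $j\ge0$ on Bob's ball $B$, and let at most $d$ hyperplanes be given. After Alice's move there are a ball $B'$ inside her ball, missing the hyperplanes, and a word of $j+a$ digits with the following property. For every continuation of this word to $j+L$ digits, Bob has a legal move $B''\subseteq B'$ such that $\xi(B'')$ lies in the middle half of the corresponding $q$-adic interval.
\end{lemma}
\begin{proof}
Every cube has a corner cube of one third its size that misses a given hyperplane. So we can take $|B'|=3^{-d}\alpha|B|$. The interval $\xi(B')$ has length at least $3^{-d}q^{1-j-a}\ge2q^{-j-a}$, so it contains a $q$-adic interval of generation $j+a$. Given a subinterval of generation $j+L$, take $B''\subseteq B'$ of diameter $q^{-L}|B|$ containing a preimage of its midpoint. Then $|\xi(B'')|\le q^{-j-L-1}$.
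\end{proof}

The hyperplanes are used as follows. If an affine map $\mathbf r$ with at most $d$ components satisfies $|\mathbf r(B)|<12^{-m}$, then Bob can arrange that $\mathbf r(B')$ lies in one $m$-cell.

\subsection{Bob's strategy}
Write $x_n$ and $\bw_n=(u_n,v_n,\bz_n)$ for the coordinates of $T^n$. Call a ball $B$ \emph{ready at time $n$} if $T^n$ is affine on $B$, $T^nB\subseteq\mathsf W$, and
\[
x_n\text{ has level $0$ on }B,\qquad v_n(B)\subseteq[3^{-a},3^{1-a}),\qquad|\bw_n(B)|<12^{-L}.
\]
Bob opens in $\mathsf W$. In its coordinates, his first ball has side $q^{-L-2}$ and is centred at $x=q^{-L}/2$, with all other coordinates equal to $2\cdot3^{-a-L}$. This ball is ready at time $L$.

\begin{claim}\label{cl}
Let Bob's ball $B_0$ be ready at time $n$, and let $\epsilon>0$. Then he can force a later ready ball $B$ such that $T^mB$ lies within $\epsilon$ of $\by$ for some $m>n$. Moreover, $B$ is ready at a time later than $m$.
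\end{claim}

Applying the claim successively with $\epsilon=1,\frac12,\frac13,\dots$ gives an outcome outside $\BAD(T,\by)$. This proves Theorem \ref{t:counter}.

\begin{proof}[Proof of Claim \ref{cl}]
Consider first one round played from a ball that is ready at some time $m$. For the next $a$ iterations rule (W) applies. It acts on $\bw$ by $R_{0,0}$, whatever the digits of $x_m$ are, and the orbit then arrives in $\mathsf S$. By Lemma \ref{l:digit}, Bob prescribes the next $L-a$ digits of $x_m$. He can therefore make $T^L$ apply to $\bw_m$ any word of $L$ register maps that begins with $a$ copies of $R_{0,0}$. He can also finish in $\mathsf W$ or $\mathsf F$, as he wishes. On his new ball $x_{m+L}-q^Lx_m$ is constant, so $x_{m+L}$ has level $0$.

Call a point of $[0,1)^{d-1}$ \emph{timed} if its $v$-coordinate is within $2^{-h}$ of $2\cdot3^{-a}$. Every coset of $2^{-h}\Z^{d-1}$ contains a timed point. Every point within $4^{-L}$ of a timed point has $v\in[3^{-a},3^{1-a})$.

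Bob will play $5\ell$ rounds, with balls $B_1,\dots,B_{5\ell}$, where $\ell$ is large in terms of $B_0$, $n$ and $\epsilon$. All $o(1)$ terms refer to $\ell\to\infty$ and are uniform in Alice's moves. Put
\[
\nu=\tfrac13(1+2\cdot3^{-a}),\qquad\Gamma=\nu^{-1}\,|(u_n-\tfrac12v_n)(B_0)| .
\]
Here $\Gamma>0$, because $T^n|_{B_0}$ has invertible linear part. Let $t$ be the least integer for which the first inequality below holds. Then
\begin{equation}\label{eq:t}
2q^{-3}\le\Gamma\omega^{2\ell}(\lambda q)^tq^{-5\ell L}\le3q^{-2}.
\end{equation}
Since $1<\omega<3^L$, we have $3\ell L\le t\le5\ell L$ for large $\ell$. As $\lambda^{65}<2$, this gives $\lambda^t\le2^{a\ell}$.

\medskip
\noindent$\bullet$ \emph{Rounds $1,\dots,\ell$: making $\bw$ almost constant.} Suppose that the current ball is ready at time $m$. Bob arranges that $\bw_m(B')$ lies in one $L$-cell and picks $w\in\bw_m(B')$. He uses Lemma \ref{l:reg}(ii) to send $w$ to a timed point $w'\in\omega w+2^{-h}\Z^{d-1}$, finishing in $\mathsf W$. On the new ball,
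\[
\bw_{m+L}=w'+\omega(\bw_m-w),
\]
and the last term has norm at most $\omega12^{-L}\le4^{-L}$. The diameter of the range of $\bw$ has been multiplied by $\omega q^{-L}<12^{-L}$. So the new ball is ready at time $m+L$. After $\ell$ rounds, $B_\ell$ is ready at time $n'=n+\ell L$ and $|\bw_{n'}(B_\ell)|<12^{-\ell L}$.

\medskip
\noindent$\bullet$ \emph{Rounds $\ell+1,\dots,2\ell$: entering the fan.} In the first of these rounds, Bob arranges that $\bw_{n'}(B')$ lies in one $\ell L$-cell and picks $w_0\in\bw_{n'}(B')$. Let $\tilde w\in w_0+\Z^{d-1}$ be given by Lemma \ref{l:reg}(iii) for
\[
w^*=(\tfrac12\lambda^{-t}\nu,\ \lambda^{-t}\nu,\ \tfrac12,\dots,\tfrac12).
\]
Choose timed points $w_i\in\omega^i\tilde w+2^{-h}\Z^{d-1}$ for $0<i<\ell$, and put $w_\ell=\omega^\ell\tilde w\bmod1$. Since $2^{-h\ell}=4^{-a\ell}=o(\lambda^{-t})$, we have $\|w_\ell-w^*\|\le4^{-a\ell}$.

In round $\ell+i$, Bob sends $w_{i-1}$ to $w_i$ by Lemma \ref{l:reg}(ii). He finishes in $\mathsf W$ if $i<\ell$, and in $\mathsf F$ if $i=\ell$. By Lemma \ref{l:reg}(i), on $B_{\ell+i}$ we have
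\[
\bw_{n'+iL}=w_i+\omega^i(\bw_{n'}-w_0),
\]
and the last term has norm at most $4^{-\ell L}$. In particular, the intermediate balls are ready.

Put $n^*=n+2\ell L$ and $\theta=u_{n^*}/v_{n^*}$. On $B_{2\ell}$, the difference $\bw_{n^*}-\omega^{2\ell}\bw_n$ is constant, and
\[
\lambda^tv_{n^*}=\nu+o(1),\qquad\theta=\tfrac12+o(1).
\]
Since $\nu/\lambda<1/3<\nu$, every orbit from $B_{2\ell}$ follows rule (F) for exactly $t$ iterations after time $n^*$, and then rule (E). The register maps used in (F) are selected by the digits of $\theta$. Also,
\[
\nabla\theta=\frac{\nabla u_{n^*}-\theta\nabla v_{n^*}}{v_{n^*}}=\omega^{2\ell}\lambda^t\nu^{-1}\big(\nabla u_n-\tfrac12\nabla v_n+o(1)\big).
\]
Hence every ball $B'\subseteq B_{2\ell}$ satisfies
\begin{equation}\label{eq:theta}
|\theta(B')|=(1+o(1))\,\Gamma\omega^{2\ell}\lambda^t\,|B'|/|B_0| .
\end{equation}
By \eqref{eq:t}, the function $\theta$ has level $j_i:=t-(5\ell-i)L\ge0$ on $B_i$ for $2\ell\le i\le5\ell$.

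\medskip
\noindent$\bullet$ \emph{Rounds $2\ell+1,\dots,3\ell$: making $(x,\bz)$ almost constant.} Bob plays arbitrarily. The map $\mathbf r=(x_{n^*},\bz_{n^*})$ is affine on $B_{2\ell}$, and $q>12^5$. So for large $\ell$,
\[
|\mathbf r(B_{3\ell})|\le q^{-\ell L}<12^{-t-1}.
\]

\medskip
\noindent$\bullet$ \emph{Rounds $3\ell+1,\dots,4\ell$: approaching the target.} Bob now applies Lemma \ref{l:digit} to $\theta$. In the first of these rounds, he arranges that $\mathbf r(B')$ lies in one $(t+1)$-cell and fixes a reference point in that cell. The first $j_{3\ell}$ digits supplied by the lemma carry the reference point to some point $r_0$. Let $\tilde r\in r_0+\Z^{d-2}$ be given by Lemma \ref{l:reg}(iii) for the target $(\frac12,\dots,\frac12)$.

In round $3\ell+i$, another $a$ digits are imposed on Bob and he chooses the following $L-a$. By Lemma \ref{l:reg}(ii), he can move the reference orbit to $\omega^i\tilde r\bmod1$. Put $m=n^*+j_{4\ell}=n^*+t-\ell L$. By Lemma \ref{l:reg}(i), on $B_{4\ell}$ we have
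\[
\|(x_m,\bz_m)-(\tfrac12,\dots,\tfrac12)\|\le2^{-h\ell}+6^t12^{-t-1},\qquad0\le u_m<v_m\le\lambda^{-\ell L}.
\]
So $T^mB_{4\ell}$ lies within $\epsilon$ of $\by$ when $\ell$ is large.

\medskip
\noindent$\bullet$ \emph{Rounds $4\ell+1,\dots,5\ell$: becoming ready again.} Bob continues to use Lemma \ref{l:digit}, with arbitrary digits. On $B=B_{5\ell}$ the first $t$ digits of $\theta$ are constant, and $\theta':=q^t\theta\bmod1$ takes values in $[1/4,3/4]$. At time $n''=n^*+t+1$, just after rule (E), the orbit is in $\mathsf W$ and
\[
x_{n''}=3u_{n^*+t}=3\nu\theta'+o(1),\qquad v_{n''}=3v_{n^*+t}-1=2\cdot3^{-a}+o(1).
\]
The pair $(u_{n''},\bz_{n''})$ is the image of $\mathbf r$ under a fixed word of $t+1$ register maps. By Lemma \ref{l:reg}(i) it is affine on $B$, and its range has diameter at most $2^{-t-1}$. Thus $T^{n''}$ is affine on $B$ and $|\bw_{n''}(B)|=o(1)$.

Finally, \eqref{eq:t} and \eqref{eq:theta} give $2q^{-3}-o(1)\le|\theta'(B)|\le3q^{-2}+o(1)$. Since $1<3\nu<2$, we obtain $q^{-3}\le|x_{n''}(B)|\le q^{-1}$. As $x_{n''}$ is affine, it has level $0$. Hence $B$ is ready at time $n''$.
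\end{proof}

\begin{thebibliography}{99}
\bibitem{BBFKW} R. Broderick, Y. Bugeaud, L. Fishman, D. Kleinbock and B. Weiss, \emph{Schmidt's game, fractals, and numbers normal to no base}, Math. Res. Lett. 17 (2010).
\bibitem{BFK} R. Broderick, L. Fishman and D. Kleinbock, \emph{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems 31 (2011).
\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. 153 (2012).
\bibitem{BFS} R. Broderick, L. Fishman and D. Simmons, \emph{Badly approximable systems of affine forms and incompressibility on fractals}, J. Number Theory 133 (2013).
\bibitem{Bu} J. Buzzi, \emph{Intrinsic ergodicity of affine maps in $[0,1]^d$}, Monatsh. Math. 124 (1997).
\bibitem{Du} J. Duvall, \emph{Absolute winning exceptional sets for intermittent interval maps}, arXiv:2607.07947.
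\bibitem{HHL} Z.-N. Hu, J. Huang and B. Li, \emph{Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory}, arXiv:2610.19546.
\bibitem{HLWY} J. Huang, B. Li, B. Wang and N. Yuan, \emph{A winning approach to the intersections of twisted non-recurrent sets with fractals}, arXiv:2512.07686.
\bibitem{Ji} H. Ji, \emph{Schmidt games for nonautonomous Liverani--Saussol--Vaienti maps}, arXiv:2611.11758.
\bibitem{KR} B. Kruglikov and M. Rypdal, \emph{Entropy via multiplicity}, Discrete Contin. Dyn. Syst. 16 (2006).
\bibitem{LSZ} D. Lambert, D. Simmons and J. Zheng, \emph{McMullen's game for equicontinuously-twisted badly approximable points in continued fractions and beta expansions}, arXiv:2512.04236.
\bibitem{Le} F. Ledrappier, \emph{Some properties of absolutely continuous invariant measures on an interval}, Ergodic Theory Dynam. Systems 1 (1981).
\bibitem{LLVZ} B. Li, L. Liao, S. Velani and E. Zorin, \emph{The shrinking target problem for matrix transformations of tori: revisiting the standard problem}, Adv. Math. 421 (2023).
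\bibitem{Sch} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966).
\bibitem{Ts} M. Tsujii, \emph{Absolutely continuous invariant measures for expanding piecewise linear maps}, Invent. Math. 143 (2001).
\end{thebibliography}
\end{document}
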